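\documentclass[12pt, twoside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\udim}{u.\mspace{1mu}dim}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title[The noncommutative Kaplansky theorem]
{An elementary proof of the\\ noncommutative Kaplansky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kaplansky's Theorem, principal right ideals, noetherian rings, uniform dimension}
\subjclass[2020]{Primary: 16D25, 16P40; Secondary: 16P60}

\begin{abstract}
This paper gives a short proof of a theorem of Reyes: if the maximal right ideals
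of a left and right noetherian ring are principal, then so are all of its right
ideals. The proof works directly with rows of generators. Apart from the chain
conditions themselves, it needs only the fact that a noetherian module has finite
uniform dimension. An example shows that the right noetherian hypothesis cannot
be removed.
\end{abstract}

\maketitle

\section{Introduction}

A classical result of I.~Kaplansky~\cite[Thm.~12.3]{Kaplansky} says that, in a
commutative noetherian ring, the maximal ideals decide whether all ideals are
principal. M.\,L.~Reyes proved that commutativity is unnecessary
\cite[Thm.~7.9]{Reyes}.

\begin{theorem}[Reyes]
\label{main}
Let $R$ be a left and right noetherian ring. Then every right ideal of $R$ is
principal iff every maximal right ideal of $R$ is principal.
\end{theorem}

The original proof is structural. It decomposes $R$ into an artinian ring and a
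semiprime ring and treats the two separately, using Oka families of right ideals,
Krull dimension, Goldie's Theorem, and a decomposition theorem of J.\,C.~Robson.
Our purpose is to prove Theorem~\ref{main} without any of these.

The idea is to list generators of a right ideal in a row and to remove common left
factors until the row is ``primitive.'' Suppose that a primitive row generates a
proper right ideal. Then one can append a nonzero entry that is independent of the
old ones, and the independence survives when the longer row is made primitive in
its turn. This raises the uniform dimension, so it cannot go on forever.

The one fact that we quote for the proof is recalled in~\S\ref{review section}.
Primitive rows are introduced in~\S\ref{rows section}. In~\S\ref{proof section} we
prove Theorem~\ref{main} and then examine its hypotheses. Finally,
\S\ref{previous section} relates the argument to earlier work.

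\subsection*{Conventions}

Rings are associative with identity, and ``noetherian ring'' means noetherian on
both sides. The right annihilator of $t\in R$ is written $\ann_r(t)$. A \emph{row}
is an element of the \emph{left} $R$-module $R^n$ for some $n\geq 1$. For
$x=(x_1,\dots,x_n)$ we put
\[
I(x) := x_1R+\cdots+x_nR,
\]
so that $I(cx)=c\,I(x)$ for all $c\in R$. If $y\in R$, then $(x,y)$ denotes the row
$(x_1,\dots,x_n,y)$.

\section{Review of uniform dimension}
\label{review section}

The \emph{uniform dimension} $\udim M$ of a module $M$ is the supremum of the
integers $k$ such that $M$ contains a direct sum of $k$ nonzero submodules. We use
the standard fact that \emph{a noetherian module has finite uniform dimension};
see~\cite[\S6A]{Lectures}. Thus the uniform dimensions of the right ideals of a
right noetherian ring $R$ are bounded by the integer $\udim R_R$. It is clear from
the definition that $\udim(M\oplus N)>\udim M$ whenever $N\neq 0$ and
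$\udim M<\infty$.

\section{Primitive rows}
\label{rows section}

\begin{definition}
A row $x\in R^n$ is \emph{primitive} if $Rx$ is maximal among the cyclic submodules
of ${}_RR^n$. Equivalently, whenever $x=cz$ with $c\in R$ and $z\in R^n$, there
exists $u\in R$ with $z=ux$.
\end{definition}

Over $\mathbb{Z}$, these are the rows whose entries have greatest common
divisor~$1$. Each of the two noetherian hypotheses gives us one lemma about them.

\begin{lemma}
\label{left lemma}
Over a left noetherian ring $R$, every row has the form $cx$ with $c\in R$ and $x$
primitive.
\end{lemma}

\begin{proof}
The module ${}_RR^n$ is noetherian, so we may take $Rx$ maximal among the cyclic
submodules that contain the given row.
\end{proof}

\begin{lemma}
\label{right lemma}
Let $x$ be a primitive row over a right noetherian ring $R$, and suppose that
$I(x)\subseteq aR\neq R$ for some $a\in R$. Then $I(x)\cap yR=0$ for some nonzero
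$y\in R$.
\end{lemma}

\begin{proof}
Write $x=az$. Primitivity gives $z=ux$ for some $u\in R$, so the element $t:=1-au$
satisfies $tx=0$, and hence $t\,I(x)=0$. If $t$ were nilpotent, then $au=1-t$ would
be a unit, contrary to $aR\neq R$. So all powers of $t$ are nonzero.

Choose $m\geq 1$ with $\ann_r(t^m)=\ann_r(t^{m+1})$, and set $y:=t^m$. If $r\in R$
and $yr\in I(x)$, then $t^{m+1}r=tyr=0$, whence $yr=t^mr=0$.
\end{proof}

\section{The noncommutative Kaplansky theorem}
\label{proof section}

\begin{proof}[Proof of Theorem~\ref{main}]
(``If'' direction) Notice first that if $I(x)$ is principal, then so is
$I(cx)=c\,I(x)$. Every right ideal is generated by a row, so by
Lemma~\ref{left lemma} it suffices to prove that $I(x)$ is principal for every
primitive row $x$.

Assume that this fails. Among the primitive rows $x$, of all lengths, for which
$I(x)$ is not principal, choose one with $\udim I(x)$ as large as possible. Since
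$I(x)\neq R$, it lies in a maximal right ideal, which is principal by hypothesis.
Lemma~\ref{right lemma} therefore provides $y\neq 0$ with $I(x)\cap yR=0$. Use
Lemma~\ref{left lemma} to write
\[
(x,y)=c\,(x',y') \quad\text{with } (x',y') \text{ primitive}.
\]

Because $x=cx'$ and $x$ is primitive, we have $x'=vx$ for some $v\in R$. So left
multiplication by $c$ is an isomorphism $I(x')\to I(x)$, whose inverse is left
multiplication by $v$. If $w\in I(x')\cap y'R$, then $cw\in I(x)\cap yR=0$, and so
$w=0$. Also $y'\neq 0$, since $cy'=y\neq 0$. Thus
\[
I(x',y')=I(x')\oplus y'R
\]
has larger uniform dimension than $I(x)$, and by the choice of $x$ it is principal.
Then $c\,I(x',y')=I(x)\oplus yR$ is principal. Its direct summand $I(x)$ is a
homomorphic image of a cyclic module, and so is principal as well. This is a
contradiction.
\end{proof}

The rest of this section concerns the hypotheses of the theorem.

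\begin{remark}
The left noetherian hypothesis was used only to obtain the ascending chain condition
(ACC) on cyclic submodules of each ${}_RR^n$. Once a finitely generated right ideal
is given, the right noetherian hypothesis was used only to know that $R$ is right
Goldie, that is, that $\udim R_R<\infty$ and $R$ has ACC on right annihilators. So
the same proof shows the following. \emph{Let $R$ be a right Goldie ring such that
each ${}_RR^n$ has ACC on cyclic submodules. If the maximal right ideals of $R$ are
principal, then so are all of its finitely generated right ideals.}
\end{remark}

Reyes showed that Theorem~\ref{main} fails for rings that are only right noetherian
\cite[Ex.~7.10]{Reyes}, and he asked whether it also fails for rings that are only
left noetherian~\cite[Question~7.12]{Reyes}. It does, as one sees from a divisible
module of the kind introduced by J.\,H.~Cozzens~\cite{Cozzens}.

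\begin{example}
\label{example}
\emph{A left noetherian ring with principal maximal right ideals that is not right
noetherian.}
Let $K$ be an algebraic closure of $\mathbb{F}_p$, and let $A=K[T;\sigma]$ be the
skew polynomial ring with $T\lambda=\lambda^pT$ for $\lambda\in K$. The Frobenius map
$\sigma$ is an automorphism of $K$, so $A$ is a principal left and right ideal
domain. The rule
\[
\Bigl(\sum\lambda_iT^i\Bigr)\cdot b=\sum\lambda_i b^{p^i}
\]
makes $K$ an $(A,\mathbb{F}_p)$-bimodule that is cyclic over $A$. As $K$ is
algebraically closed, $aK=K$ for every nonzero $a\in A$. Set
\[
R:=\begin{pmatrix} A & K\\ 0 & \mathbb{F}_p\end{pmatrix}
\supseteq
N:=\begin{pmatrix} 0 & K\\ 0 & 0\end{pmatrix}.
\]
The ring $R/N\cong A\times\mathbb{F}_p$ is noetherian and $N$ is a cyclic left
$R/N$-module, so $R$ is left noetherian. Since $N^2=0$, every maximal right ideal of
$R$ contains $N$. The maximal right ideals are therefore
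\[
\begin{pmatrix} A & K\\ 0 & 0\end{pmatrix}
=\begin{pmatrix} 1 & 0\\ 0 & 0\end{pmatrix}R
\qquad\text{and}\qquad
\begin{pmatrix} aA & K\\ 0 & \mathbb{F}_p\end{pmatrix}
=\begin{pmatrix} a & 0\\ 0 & 1\end{pmatrix}R,
\]
where $aA$ runs over the maximal right ideals of $A$. (Here $a\neq 0$ because $A$ is
not a division ring, and the last equality uses $aK=K$.) All of these are principal.
However, $R$ acts on the right of $N$ through $\mathbb{F}_p$, and $K$ is infinite, so
the right ideal $N$ is not finitely generated.\qed
\end{example}

Reyes also asked whether there is such a ring with right Krull dimension.
Example~\ref{example} does not settle that part of his question, because $N_R$ is an
infinite direct sum of simple modules.

\section{Previous work on the noncommutative Kaplansky theorem}
\label{previous section}

The only earlier proof of Theorem~\ref{main} that we know is the one
in~\cite[\S7]{Reyes}. There one first shows that $R$ modulo its prime radical has
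right Krull dimension at most~$1$. This leads, by way of an Oka family of principal
right ideals and Robson's work~\cite{Robson}, to a triangular decomposition of $R$,
whose off-diagonal part is then shown to vanish. The artinian and semiprime factors
are handled by noncommutative forms of the Kaplansky-Cohen Theorem. That route also
yields the decomposition of $R$ and the bound on its Krull dimension, which are not
part of Theorem~\ref{main} and which we have not reproved.

Several of our ingredients have precedents. Removing left factors until a chain
condition on the left halts the process is a basic device of noncommutative
factorization theory, as developed by P.\,M.~Cohn~\cite{Cohn}. Reyes applies it to a
single regular element in~\cite[Lem.~7.2]{Reyes}. He also makes use of the fact that
direct summands of principal right ideals are principal~\cite[Ex.~6.4]{Reyes}. The
second paragraph of the proof of Lemma~\ref{right lemma} is the argument of Fitting's
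Lemma, in the form commonly used to show that the right singular ideal of a right
noetherian ring is nil (see~\cite[\S7]{Lectures}).

The simplification comes from factoring an entire row of generators, and from the
observation that a left factor of a primitive row acts injectively on the right ideal
generated by the remaining row. This injectivity does the work of regularity, so zero
divisors and the prime radical need no separate treatment.

\begin{thebibliography}{9}

\bibitem{Cohn}
P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, New
Mathematical Monographs, vol.~3, Cambridge University Press, Cambridge, 2006.

\bibitem{Cozzens}
J.~H. Cozzens, \emph{Homological properties of the ring of differential polynomials},
Bull. Amer. Math. Soc. \textbf{76} (1970), 75--79.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Elementary divisors and modules}, Trans. Amer. Math. Soc.
\textbf{66} (1949), 464--491.

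\bibitem{Lectures}
T.~Y. Lam, \emph{Lectures on Modules and Rings}, Graduate Texts in Mathematics,
vol.~189, Springer-Verlag, New York, 1999.

\bibitem{Reyes}
M.~L. Reyes, \emph{Noncommutative generalizations of theorems of Cohen and Kaplansky},
Algebr. Represent. Theory \textbf{15} (2012), 933--975; arXiv:1007.3701.

\bibitem{Robson}
J.~C. Robson, \emph{Decomposition of Noetherian rings}, Comm. Algebra \textbf{1}
(1974), 345--349.

\end{thebibliography}

\end{document}
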